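\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P^*}
\newcommand{\Sap}{\mathcal S^{\rm ap}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Minimax Rate of Distribution Estimation\\ on an Unknown Submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Yang found, up to logarithms, the minimax rate for estimating a smooth distribution on an unknown $d$-dimensional submanifold under the adversarial loss of $\gamma$-H\"older discriminators. We give a short proof with no separate manifold estimation step. The estimator is a single minimum-distance fit, and its stochastic analysis consists of a variance calculation and Hoeffding's inequality. The logarithms disappear for every $\gamma\ne d/2$. We also show that the original statement fails in two boundary situations, and prove corrected versions there.
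\end{abstract}

\noindent Keywords: adversarial loss, distribution estimation, manifold, minimax rate, minimum distance.

\section{Introduction}

Data with many coordinates often have few degrees of freedom. Generative models exploit this by pushing a low-dimensional latent variable through a smooth map. The resulting distributions are singular and their support is unknown, so the estimation error must be measured in a weak metric. Tang and Yang \cite{TY} considered $\alpha$-smooth densities on $\beta$-smooth submanifolds of dimension $d$, tested against $\gamma$-smooth functions. Their main theorem identifies the minimax rate, up to logarithms, as
\[
r_n=n^{-\frac12}\vee n^{-\frac{\alpha+\gamma}{2\alpha+d}}\vee n^{-\frac{\gamma\beta}{d}}.
\]
Their upper bound fits local encoder--decoder pairs, controls the fit by chaining and peeling, proves that the encoded data have a smooth density, and combines two wavelet expansions with a Taylor correction.

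This paper proves the theorem without those steps. Near any point, two distributions in the model are densities on graphs over a common plane. Above each point of that plane, their difference consists of boundedly many atoms. A rough test function can only exploit this difference by separating some of the atoms from the others. Separations of width $\delta$ are already detected by a fixed finite family of bounded discriminators. Hoeffding's inequality and a geometric sum over $\delta$ then give the rate.

The printed statement needs two corrections. For $\gamma=d/2$ with $d$ odd, the rate is $n^{-1/2}\log n$. For positive integer $\alpha$ and $d\ge2$, one of the two estimator classes of \cite{TY} is too small and must be replaced by the other. We prove that both corrections are necessary. For $\alpha=0$ and $d\ge2$ we make the same replacement, without proving that it is necessary.

\subsection{Related work}

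\noindent{\bf Distribution estimation on manifolds:}
Divol \cite{Div} treats Wasserstein losses using local polynomial patches and a kernel estimator. The simplest earlier estimator we know is that of St\'ephanovitch \cite{Ste}. It covers $\gamma\ge1$ and $\alpha=\beta-1$ up to logarithms, and its analysis rests on an interpolation inequality proved with wavelets, transport maps and a diffeomorphism between the two supports. Tang and Yang \cite{TY2} extend their theorem to conditional distributions. From \cite{TY} we keep the frequency cutoff and the use of two kinds of bumps in the lower bound.

\medskip
\noindent{\bf Minimum-distance estimation:}
Building finitely many tests from a net of the model is an idea of Yatracos \cite{Yat}. It was applied to generative models in \cite{LKC} and by St\'ephanovitch, Aamari and Levrard \cite{SAL}, who reach the optimal rate up to logarithms for smooth images of a torus and $1\le\gamma\le\beta$. Our low-frequency estimate is the usual multiscale bound for empirical measures \cite{Dud,Klo}, and our bound for even $d$ and $\gamma=d/2$ is of the type found in \cite{AKT}. The ingredient we have not seen elsewhere is the fibrewise comparison in Lemma~\ref{high}, which handles all three terms of $r_n$ with the same discriminators.

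\subsection{Organization}
Section 2 sets up the problem. Section 3 states the theorem and defines the estimator. Section 4 proves the lower and upper bounds. Appendix A proves the one geometric lemma, and Appendix B treats the generative model classes.

\section{Background and Problem Formulation}

\subsection{Notation}
The ball $C^s_A(\Omega)$ consists of the functions with $\lfloor s\rfloor$ continuous derivatives and $s$-H\"older norm at most $A$, componentwise for vector-valued maps. We write $\sigma f=\int f\,d\sigma$, and $G_\#p$ for the image of the measure $p(z)\,dz$ under $G$. The closed ball of radius $b$ about $0\in\R^d$ is $\B^d_b$. A \emph{dyadic} number is one of $1,\frac12,\frac14,\dots$. Constants in $\lesssim$ and $\asymp$ depend only on $(d,D,\alpha,\beta,\gamma,L^*)$. The empirical measure of $n\ge2$ independent draws from $\mu$ is $\mu_n$, and the loss is
\[
d_\gamma(\mu,\nu)=\sup_{f\in C^\gamma_1(\R^D)}|\mu f-\nu f|.
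\]
We use two classical facts. For a cube $W\subset\R^d$, $s>0$ and $u\le1$, the ball $C^s_A(W)$ has a $u$-net in the supremum norm of log-cardinality $O(u^{-d/s})$ \cite{KT}. For a finite class $\mathcal T$ of functions bounded by $1$, Hoeffding's lemma gives
\begin{equation}\label{hoef}
\E\max_{T\in\mathcal T}|(\mu_n-\mu)T|\le\sqrt{2\log(2|\mathcal T|)/n}.
\end{equation}

\subsection{Smooth distributions on submanifolds}
As in \cite{TY}, the class $\PP=\PP(d,D,\alpha,\beta,L^*)$ consists of the probability measures with a density $u\ge1/L^*$ relative to the volume of a compact $d$-dimensional $C^\beta$ submanifold $\M\subset\R^D$ that has an atlas with the following properties.
\begin{enumerate}
\item In every chart $(U,\phi)$, we have $\phi^{-1}\in C^\beta_{L^*}$ and $u\circ\phi^{-1}\in C^\alpha_{L^*}$, and the singular values of $\nabla\phi^{-1}$ are at least $1/L^*$.
\item For every $x\in\M$ there is a chart in which $U$ and $\phi(U)$ contain the balls of radius $1/L^*$ about $x$ in $\M$ and about $\phi(x)$ in $\R^d$, respectively.
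\end{enumerate}
In particular $\M\subset\B^D_{\sqrt DL^*}$. These conditions let several sheets of $\M$ pass arbitrarily close to one another, and we do not exclude this. All the geometry we need is in the next lemma, a consequence of the inverse function theorem.

\begin{lemma}[Common graph coordinates]\label{graph}
There are constants $K,\Lambda,R$ and $0<b\le R/4$, and a finite set $\Pi$ of linear maps $\R^D\to\R^d$ of norm at most $1$, with the following property. Put $W=[-R,R]^d$. For any $\mu,\nu\in\PP$ and any ball $B$ with centre $a$ and radius at most $b$, there is one $\pi\in\Pi$ such that each of $\mu$ and $\nu$ agrees on $B$ with a sum $\sum_k(G_k)_\#p_k$ of at most $K$ terms, where
\[
G_k\in C^\beta_\Lambda(W;\R^D),\qquad \pi(G_k(z)-a)=z,\qquad p_k\in C^\alpha_\Lambda(W),\qquad p_k\ge1/\Lambda.
\]
\end{lemma}

\subsection{Estimator classes: mixtures of generative models}
Let $\{B_m\}$ be a finite cover of $\B^D_L$ by open balls, with a subordinate partition of unity $\{\rho_m\}$. Let $\mathcal A(G,\nu,\rho)$ be the measure $\rho\cdot G_\#\nu$ normalized to have mass one. The class $\Sap$ of \cite{TY} consists of the mixtures $\sum_mw_m\mathcal A(G_m,\nu_m,\rho_m)$ in which $G_m\in C^\beta_L(\R^d;\R^D)$ and $\nu_m$ is a probability density in $C^\alpha_L(\B^d_1)$. The class $\Sap_{\nu_0}$ requires instead that $\nu_m=(V_m)_\#\nu_0$, where $V_m\in C_L^{\alpha+1}(\B_1^d;\R^d)$ and $\nu_0$ is uniform on $\B^d_1$. Components of weight zero are omitted.

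\section{Minimax Rate of Convergence}

Put $\ell_n=1$ if $\gamma\ne d/2$. If $\gamma=d/2$, put $\ell_n=\sqrt{\log n}$ for even $d$ and $\ell_n=\log n$ for odd $d$.

\begin{theorem}[Minimax rate]\label{main}
Let $D>d\ge1$, $\beta>1$, $0\le\alpha\le\beta-1$, $\gamma\ge0$ and $L^*>0$.
\begin{enumerate}
\item There is $L_0$ such that, if $L^*\ge L_0$,
\[
\inf_{\hat\mu}\sup_{\mu\in\PP}\E\,d_\gamma(\hat\mu,\mu)\gtrsim r_n.
\]
If $\gamma=d/2$ and $d$ is odd, the right side can be raised to $n^{-1/2}\log n$.
\item There is an estimator $\hat\mu$ with values in $\PP$ such that
\[
\sup_{\mu\in\PP}\E\,d_\gamma(\hat\mu,\mu)\lesssim\ell_nr_n.
\]
\item There are $L_1,L_2>0$ such that $\PP\subset\Sap$ for every $L\ge L_1$ and every cover with radii at most $L_2$. If $\alpha$ is not an integer, or if $d=1$, then also $\PP\subset\Sap_{\nu_0}$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{TY} asserts the lower bound $r_n$, and the upper bound $r_{n/\log n}$ for an estimator with values in $\Sap_{\nu_0}$. Theorem~\ref{main} implies this statement apart from two exceptions.

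First, for $\gamma=d/2$ and odd $d$, part 1 contradicts the printed upper bound, and parts 1 and 2 give the exact rate. The proof in \cite{TY} bounds $\sum_{j\le J}2^{j(d/2-\gamma)}$ by its extreme terms, which misses a factor $J$ there.

Second, for integer $\alpha$ and $d\ge2$, our estimator lies in $\Sap$. The proof in \cite{TY} obtains $V_m$ from Caffarelli's regularity theorem, which needs a non-integer exponent. This gap cannot be repaired.

\begin{proposition}\label{fail}
Let $d\ge2$, $\gamma>0$ and $L^*\ge L_0$, and let $\alpha$ be a positive integer. For every $L\ge L_1$ there are covers with arbitrarily small radii for which $\sup_{\mu\in\PP}\inf_{\nu\in\Sap_{\nu_0}}d_\gamma(\mu,\nu)>0$.
\end{proposition}

This proposition is not used in the proof of Theorem~\ref{main}. The value $\alpha=0$ appears in the theorem of \cite{TY}, though not in its definition of $\PP$. For $\alpha=0$ and $d\ge2$ we prove the rate in $\Sap$, and neither prove nor refute it in $\Sap_{\nu_0}$.

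\subsection{Minimax-optimal estimation by minimum distance}
If $\gamma=0$, then $r_n=1$ and any estimator will do, so assume $\gamma>0$. Let $\eps$ be the smallest dyadic number with $\eps\ge n^{-1/(2\alpha+d)}$. Put
\[
\delta_0=n^{-\beta/d},\qquad \omega(s)=\eps^\gamma\,(1\wedge s/\eps)^{\gamma\wedge1}\quad(0\le s\le\infty).
\]
Sums over $t$ and $\delta$ always run over dyadic numbers. We define a seminorm on signed measures $\sigma$ and then minimize it.

\medskip
\noindent{\bf Step 1}: (Low frequencies)
Fix a bounded even function $\kappa$, supported in $\B_1^D$, with integral $1$ and vanishing moments of orders $1,\dots,\lfloor\gamma\rfloor$. With $\kappa_t=t^{-D}\kappa(\cdot/t)$, set
\[
\|\sigma\|_{\rm low}=\sum_{\eps\le t\le1}t^\gamma\,\|\sigma*\kappa_t\|_{L^1(\R^D)}.
\]

\noindent{\bf Step 2}: (High frequencies, for $\alpha>0$)
Fix a finite smooth partition of unity on $\B^D_{\sqrt DL^*}$, each of whose members $\chi$ is supported in a ball of radius $b$ and centre $a=a(\chi)$. Let $\Lambda'$ bound the $C^\alpha$ norm of every signed sum of at most $2K$ functions $p_k\cdot(\chi\circ G_k)$, with $p_k$ and $G_k$ as in Lemma~\ref{graph}. Fix an $\eps^\alpha$-net $\mathcal Q$ of $C^\alpha_{\Lambda'}(W)$ and a $\delta/4$-net $\mathcal G_\delta$ of $C^\beta_\Lambda(W;\R^D)$.

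For maps $G_1,\dots,G_N$ and a nonempty set $S\subset\{1,\dots,N\}$, let
\[
\gap_S(z)=\min_{k\in S,\ l\notin S}\|G_k(z)-G_l(z)\|,\qquad \min\emptyset=\infty,
\]
and write $\widetilde\gap_S$ for the same quantity formed from maps $\tilde G_1,\dots,\tilde G_N$. Let $\mathcal T_\delta$ be the set of all functions
\begin{equation}\label{test}
T(x)=\chi(x)\,\operatorname{sgn}\tilde q(z)\;\mathbf 1\{\widetilde\gap_S(z)>\delta/2\}\;\mathbf 1\Big\{\min_{k\in S}\|x-\tilde G_k(z)\|\le\delta/4\Big\},\qquad z=\pi(x-a),
\end{equation}
over all choices of $\chi$, $\pi\in\Pi$, $N\le2K$, $S$, $\tilde q\in\mathcal Q$ and $\tilde G_k\in\mathcal G_\delta$. Then
\begin{equation}\label{card}
|T|\le1,\qquad\log(2|\mathcal T_\delta|)\lesssim\delta^{-d/\beta}+\eps^{-d}.
\end{equation}
Set
\[
\|\sigma\|_{\rm high}=\sum_{\delta_0\le\delta\le\eps}\omega(\delta)\max_{T\in\mathcal T_\delta}|\sigma T|.
\]

\noindent{\bf Step 3}: (Fit)
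If $\alpha>0$ and $\gamma<d/2$, let $\|\sigma\|_*=\|\sigma\|_{\rm low}+\|\sigma\|_{\rm high}$. Otherwise let $\|\sigma\|_*=\sup_{f\in C_1^\gamma}|\sigma f|$. The class $\PP$ is separable for $\|\cdot\|_*$, by separability of $L^1$ in the first case and by Arzel\`a--Ascoli in the second. Fix a dense sequence in $\PP$, and let $\hat\mu$ be its first member that minimizes $\nu\mapsto\|\nu-\mu_n\|_*$ to within $1/n$. Then $\hat\mu$ is measurable, and for every true distribution $\mu\in\PP$,
\begin{equation}\label{basic}
\|\hat\mu-\mu\|_*\le2\|\mu_n-\mu\|_*+1/n.
\end{equation}

\section{Proof of Main Results}

\subsection{Proof of the minimax lower bound}
We use Assouad's argument. Let $\mu_\tau\in\PP$ be indexed by sign vectors $\tau=(\tau_I)$, and let $\tau^I$ be $\tau$ with its $I$th sign flipped. Suppose that functions $f_I$, for $I$ in a set $\mathcal I$ of indices, satisfy
\[
d_{\rm TV}(\mu_\tau^{\otimes n},\mu_{\tau^I}^{\otimes n})\le\tfrac12,\qquad
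|\mu_\tau f_I-\mu_{\tau^I}f_I|\ge\Delta_I,\qquad
\Big\|\sum_{I\in\mathcal I}\pm f_I\Big\|_{C^\gamma}\le A
\]
for all $\tau$, $I$ and signs. Then $A\,d_\gamma(\hat\mu,\mu_\tau)\ge\sum_I|\hat\mu f_I-\mu_\tau f_I|$. The expectations of the $I$th term under $\tau$ and under $\tau^I$ add up to at least $\Delta_I/2$. Averaging over $\tau$ gives
\begin{equation}\label{assouad}
\sup_\tau\E\,d_\gamma(\hat\mu,\mu_\tau)\ge\frac1{4A}\sum_{I\in\mathcal I}\Delta_I.
\end{equation}

Let $\M_0$ be the boundary of a smooth convex body in $\R^{d+1}\subset\R^D$ that has $[-1,2]^d\times\{0\}$ in a face. Let $\mu_0$ be uniform on $\M_0$, with density $u_0\le1$. Fix a nonzero $\Phi\in C_c^\infty((0,1)^d)$ with $|\Phi|\le1$ and $\int\Phi=0$. For a dyadic subcube $I$ of $[0,1]^d$ with side $t$ and corner $z_I$, put $\Phi_I(z)=\Phi((z-z_I)/t)$. Any signed sum of the $\Phi_I$ with side $t$ has $C^s$ norm $O(t^{-s})$. Below, $c>0$ is a small constant.

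\subsubsection{Lower bound of $n^{-\gamma\beta/d}$}
Let $t$ be the largest dyadic number with $t^d\le1/(2n)$, and put $g_\tau=ct^\beta\sum_I\tau_I\Phi_I$, summed over the cubes of side $t$. Let $\mu_\tau$ be the image of $\mu_0$ under the map that lifts $[0,1]^d\times\{0\}$ to the graph of $g_\tau$ and fixes the rest of $\M_0$. Its density on the graph is $u_0(1+\|\nabla g_\tau\|^2)^{-1/2}$, which is bounded in $C^{\beta-1}$. Transporting a fixed atlas of $\M_0$ shows that $\mu_\tau\in\PP$ for large $L^*$.

A flip moves mass at most $t^d$, so the product measures are within $1/2$ in total variation. Take
\[
f_I(x)=t^{\beta\gamma}\,\Phi_I(x_1,\dots,x_d)\sin(x_{d+1}/t^\beta).
\]
Derivatives of order $j$ of $\sum\pm f_I$ are $O(t^{\beta(\gamma-j)})$, so $A\lesssim1$. Also $\Delta_I=2u_0t^{\beta\gamma+d}\int\Phi\sin(c\Phi)$, and the integral is positive. There are $t^{-d}$ cubes, so \eqref{assouad} gives the bound $t^{\beta\gamma}\asymp n^{-\gamma\beta/d}$.

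\subsubsection{Lower bounds of $n^{-1/2}$ and $n^{-(\alpha+\gamma)/(2\alpha+d)}$}
Now keep $\M_0$ fixed and change the density on $[0,1]^d\times\{0\}$ to
\[
u_0\Big(1+c\sum_{\eps\le t\le1}(nt^d)^{-1/2}\sum_{I\text{ of side }t}\tau_I\Phi_I\Big).
\]
The perturbation has $C^\alpha$ norm $O(c\,n^{-1/2}\eps^{-\alpha-d/2})=O(c)$, so $\mu_\tau\in\PP$. A flip has $\chi^2$-divergence at most $8c^2/n$. For the product measures this divergence is at most $e^{8c^2}-1\le1$, so their total variation distance is at most $1/2$.

Take $f_I(x)=t^\gamma\Phi_I(x_1,\dots,x_d)$. The cubes of one side length $t$ give $A\lesssim1$ and $\sum_I\Delta_I\asymp n^{-1/2}t^{\gamma-d/2}$. The choices $t=1$ and $t=\eps$ yield the two bounds.

If $\gamma=d/2$ with $d$ odd, use all side lengths together. At scale $t$, the derivatives of $\sum\pm f_I$ up to order $\lfloor\gamma\rfloor$ are $O(t^{1/2})$, and their increments over a distance $h$ are $O(t^{1/2}(1\wedge h/t))$. Summing over $t$ gives $O(1)$ and $O(h^{1/2})$, so again $A\lesssim1$. The number of scales is of order $\log n$, and each contributes $n^{-1/2}$. This proves part 1.\qed

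\subsection{Proof of the minimax upper bound}
For $f\in C_1^\gamma(\R^D)$, put $f_t=f*\kappa_t*\kappa_t$ and $g=f-f_\eps$. Taylor's formula gives $\|f-f*\kappa_t\|_\infty\lesssim t^\gamma$, and hence $\|g\|_\infty\lesssim\eps^\gamma$. If $\gamma\ge1$, the same argument gives $\|\nabla g\|_\infty\lesssim\eps^{\gamma-1}$. If $\gamma<1$, the $\gamma$-H\"older seminorm of $g$ is $O(1)$. Thus
\begin{equation}\label{mod}
\|g\|_\infty\lesssim\eps^\gamma=\omega(\infty),\qquad |g(x)-g(y)|\lesssim\omega(\|x-y\|).
\end{equation}

\begin{lemma}[Low frequencies]\label{low}
For every finite signed measure $\sigma$, we have $|\sigma f_\eps|\lesssim\|\sigma\|_{\rm low}$. For $\mu\in\PP$,
\[
\E\|\mu_n-\mu\|_{\rm low}\lesssim n^{-1/2}\sum_{\eps\le t\le1}t^{\gamma-d/2}.
\]
Both statements hold for any dyadic value of $\eps$.
\end{lemma}

\begin{proof}
We have $f_{t/2}-f_t=[f*(\kappa_{t/2}-\kappa_t)]*(\kappa_{t/2}+\kappa_t)$, and the bracket is uniformly $O(t^\gamma)$. Since $\kappa$ is even,
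\[
|\sigma(f_{t/2}-f_t)|\lesssim t^\gamma\big(\|\sigma*\kappa_{t/2}\|_1+\|\sigma*\kappa_t\|_1\big).
\]
Likewise $|\sigma f_1|\lesssim\|\sigma*\kappa_1\|_1$. Summing proves the first claim.

By Lemma~\ref{graph}, $\M$ is covered by $O(t^{-d})$ balls of radius $t$. So $(\mu_n-\mu)*\kappa_t$ vanishes outside a fixed set of volume $O(t^{D-d})$. Its expected squared $L^2$ norm is at most $\|\kappa_t\|_2^2/n\lesssim t^{-D}/n$. By Cauchy--Schwarz, its expected $L^1$ norm is $O((nt^d)^{-1/2})$.
\end{proof}

\begin{lemma}[High frequencies]\label{high}
Let $\alpha>0$. For $\mu,\nu\in\PP$,
\[
|(\mu-\nu)g|\lesssim\|\mu-\nu\|_{\rm high}+r_n,\qquad \E\|\mu_n-\mu\|_{\rm high}\lesssim r_n.
\]
\end{lemma}

\begin{proof}
First note that $\eps^\alpha\sum_{\delta\le\eps}\omega(\delta)\lesssim\eps^{\alpha+\gamma}\lesssim r_n$. Also $\omega(\delta_0)\lesssim r_n$. Indeed, for $\gamma\le1$ it equals $n^{-\gamma\beta/d}$, and for $\gamma>1$ it equals $\eps^{\gamma-1}\delta_0\le\eps^{\gamma-1+\beta}\le\eps^{\alpha+\gamma}$.

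\emph{Comparison.} It suffices to bound $(\mu-\nu)(\chi g)$ for one member $\chi$ of the partition of unity. By Lemma~\ref{graph},
\[
\chi\cdot(\mu-\nu)=\sum_{k=1}^N(G_k)_\#q_k,\qquad q_k=\pm p_k\cdot(\chi\circ G_k),\qquad N\le2K,
\]
where all the $G_k$ are graphs over the same $\pi$. Write $q_S=\sum_{k\in S}q_k$.

Fix $z$, and relabel so that the values $g_k=g(G_k(z))$ are nonincreasing. Summation by parts gives
\[
\sum_kq_kg_k=\sum_{i<N}(g_i-g_{i+1})\,q_{\{1,\dots,i\}}+g_N\,q_{\{1,\dots,N\}}.
\]
For $S=\{1,\dots,i\}$, the difference $g_i-g_{i+1}$ is the smallest $g_k-g_l$ with $k\in S$ and $l\notin S$. By \eqref{mod} it is $O(\omega(\gap_S(z)))$. Therefore
\[
|(\mu-\nu)(\chi g)|\lesssim\sum_{S\ne\emptyset}\int_W\omega(\gap_S)\,|q_S|
\lesssim\omega(\delta_0)+\sum_{S\ne\emptyset}\ \sum_{\delta_0\le\delta\le\eps}\omega(\delta)\int_{\{\gap_S>\delta\}}|q_S|.
\]
The last step uses $\omega(2s)\le2\omega(s)$ and the fact that $\omega$ is constant beyond $\eps$.

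Given $S$ and $\delta$, choose $\tilde G_k\in\mathcal G_\delta$ within $\delta/4$ of $G_k$, and $\tilde q\in\mathcal Q$ within $\eps^\alpha$ of $q_S$. Let $T$ be the corresponding function \eqref{test}. Where $\widetilde\gap_S(z)>\delta/2$, the last indicator in \eqref{test} equals $1$ at $x=G_k(z)$ for $k\in S$, and equals $0$ for $k\notin S$. Moreover, $\gap_S>\delta$ implies $\widetilde\gap_S>\delta/2$. Hence
\[
(\mu-\nu)T=\int_{\{\widetilde\gap_S>\delta/2\}}q_S\operatorname{sgn}\tilde q\ \ge\int_{\{\gap_S>\delta\}}|q_S|-2|W|\,\eps^\alpha.
\]
Substituting this into the previous display proves the first claim.

\emph{Deviation.} By \eqref{hoef}, \eqref{card} and $\eps^{-d}/n\le\eps^{2\alpha}$,
\[
\E\|\mu_n-\mu\|_{\rm high}\lesssim\eps^{\alpha+\gamma}+\sum_{\delta_0\le\delta\le\eps}\omega(\delta)\,(\delta_0/\delta)^{d/(2\beta)}.
\]
The last sum is geometric. If $\gamma\wedge1<d/(2\beta)$, it is $O(\omega(\delta_0))$. Otherwise it has $O(\log n)$ terms, and the largest occurs at $\delta=\eps$. That term is $O(\eps^{\alpha+\gamma}\eps^{(d/2)(1-1/\beta)})$. Since $\beta>1$, the extra power of $\eps$ absorbs the logarithm.
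\end{proof}

\begin{proof}[Proof of part 2]
Suppose that $\alpha>0$ and $\gamma<d/2$. Writing $f=f_\eps+g$, the two lemmas give
\[
d_\gamma(\hat\mu,\mu)\lesssim\|\hat\mu-\mu\|_*+r_n,\qquad
\E\|\mu_n-\mu\|_*\lesssim n^{-1/2}\eps^{\gamma-d/2}+r_n\lesssim r_n.
\]
Now apply \eqref{basic}.

In the other cases, \eqref{basic} reduces the claim to $\E\,d_\gamma(\mu_n,\mu)\lesssim\ell_nr_n$. Apply Lemma~\ref{low} and the bound $\|g\|_\infty\lesssim\eps^\gamma$ with $\eps\asymp n^{-1/d}$. The result is $n^{-1/2}$ for $\gamma>d/2$, and $n^{-1/2}\log n$ for $\gamma=d/2$. For $\gamma<d/2$ it is $n^{-\gamma/d}$, which equals $r_n$ when $\alpha=0$. This leaves only the case treated next.
\end{proof}

\begin{lemma}[Critical exponent in even dimension]
If $\gamma=d/2$ is an integer and $\mu\in\PP$, then $\E\,d_\gamma(\mu_n,\mu)\lesssim\sqrt{\log n/n}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{graph}, $\M$ splits into boundedly many Borel sets $A$, each lying in one graph $G(W)$. For $v\in C^1(W)$, average $v(z)-v(w)$ over $w\in W$ and integrate $\nabla v$ along segments. This gives the Sobolev representation
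\[
v(z)=\frac1{|W|}\int_Wv+\int_Wk(z,y)\cdot\nabla v(y)\,dy,\qquad\|k(z,y)\|\lesssim\|z-y\|^{1-d}.
\]
Let $F_j$ be the vector of all derivatives of $f$ up to order $j$, composed with $G$. Since $\nabla G$ is bounded, the representation expresses $F_j$ as an integral of $F_{j+1}$ against a kernel of size $O(\|z-y\|^{1-d})$ that does not depend on $f$. Iterate $d/2$ times, using $\int_W\|z-w\|^{i-d}\|w-y\|^{1-d}dw\lesssim\|z-y\|^{i+1-d}$ for $1\le i<d-1$. We obtain
\[
f(G(z))=\int_W\Gamma(z,y)\cdot F_{d/2}(y)\,dy,\qquad\|\Gamma(z,y)\|\lesssim\|z-y\|^{-d/2}.
\]
As $F_{d/2}$ is bounded, $\sup_f|(\mu_n-\mu)(f\mathbf 1_A)|$ is at most a constant times the $L^1(W)$ norm of $\int_A\Gamma(G^{-1}(x),\cdot)\,d(\mu_n-\mu)(x)$.

Split $\Gamma(z,\cdot)$ at $\|z-y\|=n^{-1/d}$. The near part has $L^1$ norm $O(n^{-1/2})$. The far part has squared $L^2$ norm $O(\log n)$, so its centred empirical mean has expected $L^2$ norm $O(\sqrt{\log n/n})$.
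\end{proof}

\section{Discussion}
The three terms of $r_n$ come from the extreme scales of one seminorm: $t=1$, $t=\delta=\eps$, and $\delta=\delta_0$. At the last of these scales, the entropy of the graphs matches the sample size. The estimator is not computationally efficient, and we have not studied adaptation to $\alpha$ and $\beta$. For even $d$ and $\gamma=d/2$, a factor $\sqrt{\log n}$ remains between the two bounds, as in \cite{TY}.

\begin{thebibliography}{99}\small
\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} 4, 1984.
\bibitem{BK} D. Burago and B. Kleiner. Separated nets in Euclidean space and Jacobians of biLipschitz maps. \emph{Geom. Funct. Anal.} 8, 1998.
\bibitem{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss. \emph{The Pullback Equation for Differential Forms}. Birkh\"auser, 2012.
\bibitem{DM} B. Dacorogna and J. Moser. On a partial differential equation involving the Jacobian determinant. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7, 1990.
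\bibitem{Div} V. Divol. Measure estimation on manifolds: an optimal transport approach. arXiv:2102.07595.
\bibitem{Dud} R. M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40, 1969.
\bibitem{Klo} B. Kloeckner. Empirical measures: regularity is a counter-curse to dimensionality. \emph{ESAIM Probab. Stat.} 24, 2020.
\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14, 1959.
\bibitem{LKC} J. Lee, H. K. Kwon and M. Chae. Rates of convergence for nonparametric estimation of singular distributions using generative adversarial networks. arXiv:2202.02890.
\bibitem{McM} C. T. McMullen. Lipschitz maps and nets in Euclidean space. \emph{Geom. Funct. Anal.} 8, 1998.
\bibitem{Orn} D. Ornstein. A non-inequality for differential operators in the $L_1$ norm. \emph{Arch. Rational Mech. Anal.} 11, 1962.
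\bibitem{Ste} A. St\'ephanovitch. Integral probability metrics on submanifolds: interpolation inequalities and optimal inference. arXiv:2406.01268.
\bibitem{SAL} A. St\'ephanovitch, E. Aamari and C. Levrard. Wasserstein generative adversarial networks are minimax optimal distribution estimators. arXiv:2311.18613.
\bibitem{Tak} J. Tak\'a\v c. Failure of Lang's flat chain conjecture and non-regularity of the prescribed Jacobian equation. arXiv:2506.13718.
\bibitem{TY} R. Tang and Y. Yang. Minimax rate of distribution estimation on unknown submanifold under adversarial losses. arXiv:2202.09030. Our comments refer to the arXiv text.
\bibitem{TY2} R. Tang and Y. Yang. Minimax optimal rates for regression on manifolds and distributions. arXiv:2506.07504.
\bibitem{Yat} Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 1985.
\end{thebibliography}

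\appendix
\section{Proof of Lemma~\ref{graph}}

\emph{Disjoint sheets.} For $x\in\M$, take the chart given by property 2 and put $\psi_x(z)=\phi^{-1}(\phi(x)+z)$. Since $\beta>1$, the Jacobians are uniformly H\"older. So there are uniform constants $b_0$ and $C_0$ such that, on $\B^d_{b_0}$,
\[
\|z-z'\|/(2L^*)\le\|\psi_x(z)-\psi_x(z')\|\le C_0\|z-z'\|.
\]
Any connected set $E\subset\M$ that contains $x$ and has diameter less than $b_0/(2L^*)$ lies in $\psi_x(\B^d_{b_0})$. Indeed, $E$ misses the image of the boundary sphere, so its intersection with $\psi_x(\B^d_{b_0})$ is open and closed in $E$.

Choose points $x_1,x_2,\dots\in\M\cap B$, each outside the earlier sets $\psi_l(\B^d_{b_0})$, where $\psi_l=\psi_{x_l}$. Put $b_1=b_0/(10L^*C_0)$. The patches $\psi_k(\B^d_{b_1})$ are disjoint, since the union of two that met would be a set $E$ as above. Each patch has mass at least $(L^*)^{-d-1}|\B^d_{b_1}|$. The selection therefore stops after at most $K$ steps, where $K$ does not depend on $b$. If $\psi_k(z)\in B$, then $\|z\|\le4L^*b$. So the patches cover $\M\cap B$ once $4L^*b\le b_1$.

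\emph{A common plane.} The matrices $A_k=\nabla\psi_k(0)$ for $\mu$ and $\nu$ together form a tuple of length at most $2K$, from a fixed compact set of matrices of rank $d$. For any such tuple, $\pi\mapsto\prod_k\det(\pi A_k)$ is a nonzero polynomial. By compactness, there are a finite set $\Pi$ and a constant $c_1>0$ such that, for every tuple, some $\pi\in\Pi$ makes all singular values of all the $\pi A_k$ at least $c_1$.

\emph{Graphs.} Let $\Theta_k=\pi(\psi_k-a)$. Choose a uniform $b_2\le b_1$ such that $\|\nabla\Theta_k-\pi A_k\|\le c_1/2$ on $\B^d_{b_2}$. By the inverse function theorem, $\Theta_k$ is injective there, its inverse is bounded in $C^\beta$, and its image contains the ball of radius $c_1b_2/2$ about $\Theta_k(0)$. Set
\[
R=c_1b_2/(4\sqrt d),\qquad b=\min\{R/4,\ b_2/(4L^*)\}.
\]
Since $\|\Theta_k(0)\|\le b$, that image contains $W$. On $W$, define
\[
G_k=\psi_k\circ\Theta_k^{-1},\qquad p_k=(u\circ G_k)\sqrt{\det(\nabla G_k^\top\nabla G_k)}.
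\]
If $\psi_k(z)\in B$, then $\|z\|\le b_2$ and $\Theta_k(z)\in W$. Thus $G_k(W)$ and the $k$th patch have the same intersection with $B$, and the area formula gives the representation. Finally, $p_k\ge1/L^*$, and $p_k$ is bounded in $C^\alpha$ because $\alpha\le\beta-1$.\qed

\section{Generative Model Classes}

\subsection{Proof of part 3 of Theorem~\ref{main}}
Take $L_2=b$ and $L_1\ge\sqrt DL^*$. Let $\mu\in\PP$, and let $B=B_m$ be a ball of the cover with $\mu\rho_m>0$. Let $(G_k,p_k)$, for $k\le j\le K$, be its sheets from Lemma~\ref{graph}. We fold them into one generative model.

For each $i\le K$, fix a smooth zigzag $h_i:\R\to[-R,R]$ that is constant near $\pm\infty$. Choose it so that $\{|h_i|\le R/2\}$ consists of $i$ disjoint intervals of equal length in $(-d^{-1/2},d^{-1/2})$, each mapped affinely onto $[-R/2,R/2]$. Put
\[
H(z)=(h_j(z_1),h_1(z_2),\dots,h_1(z_d)).
\]
Then $H^{-1}(\frac12W)$ consists of $j$ disjoint congruent boxes $E_k\subset\B_1^d$. Fix a smooth partition of unity $\eta_1,\dots,\eta_j$ on $\R^d$, with bounded derivatives and $\eta_k=1$ on $E_k$. Define
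\[
G=\sum_k\eta_k\cdot(G_k\circ H),\qquad p\propto\sum_k\eta_k\cdot(p_k\circ H),
\]
with $p$ normalized to be a probability density on $\B_1^d$.

Since $\pi(G-a)=H$, the map $G$ takes values in $B$ only on the boxes. Hence $G_\#p$ is proportional to $\mu$ on $B$, and $\mathcal A(G,p,\rho_m)=\rho_m\mu/(\mu\rho_m)$. The weights $w_m=\mu\rho_m$ then recover $\mu$. The quantities $\|G\|_{C^\beta}$, $\|p\|_{C^\alpha}$ and $\|1/p\|_\infty$ are bounded independently of the cover. So $\PP\subset\Sap$ when $L_1$ is large.

For non-integer $\alpha>0$ we use the Dacorogna--Moser theorem \cite{DM}, with the norm estimate in \cite[Chapter 10]{CDK}. It states that for a positive probability density $p\in C^\alpha(\B_1^d)$ there is a diffeomorphism $Y$ of $\B_1^d$ with $\det\nabla Y=|\B_1^d|\,p$, and with $\|Y\|_{C^{\alpha+1}}$ bounded in terms of $d$, $\alpha$, $\|p\|_{C^\alpha}$ and $\|1/p\|_\infty$. For $d=1$ and any $\alpha$, take $Y(z)=-1+2\int_{-1}^zp$. In both cases $V=Y^{-1}$ is bounded in $C^{\alpha+1}$ and $V_\#\nu_0=p$. So $\PP\subset\Sap_{\nu_0}$.\qed

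\subsection{Proof of Proposition~\ref{fail}}
The argument uses nested oscillations, in the spirit of \cite{Orn,BK,McM}. See \cite{Tak} for sums of Jacobians of Lipschitz maps.

Write $k=\alpha$, and suppose the supremum is zero. Choose the cover so that a small open ball $B'$, centred on the flat cube of $\M_0$ and meeting $\M_0$ in a disc $U$, lies in one ball of the cover and misses all the others. Consider distributions $\mu$ on $\M_0$ whose density on $U$ is a smooth function $p$ with $\|p-u_0\|_{C^k}$ small. After a small smooth correction of the mass outside $B'$, they belong to $\PP$. Constants below may depend on $L$ and the cover, but not on $p$.

\emph{Step 1: $p$ is locally a sum of Jacobians.}
On $B'$, a member of $\Sap_{\nu_0}$ equals $c\,F_\#\nu_0$, where $F=G\circ V$ is bounded in $C^{k+1}$. If that member is close to $\mu$, then $F$ hits the concentric ball of half the radius. Hence $F_\#\nu_0(B')\gtrsim1$ and $c\asymp1$. By Arzel\`a--Ascoli, $\mu$ itself equals $c\,F_\#\nu_0$ on $B'$, with $c\asymp1$ and $F$ bounded in $C^{k,1}$.

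By continuity, $F$ maps $F^{-1}(B')$ into $U$, and $p\lesssim1$ forces $|\det\nabla F|\gtrsim1$ there. The Lipschitz image $F(\partial\B_1^d)$ misses some disc $U'\subset U$ of a fixed radius. Over $U'$, the map $F$ is a proper local diffeomorphism, hence a trivial covering. Its inverse branches $Y_i$ are bounded in $C^{k,1}$, and
\[
p=\sum_ia_i\det\nabla Y_i\quad\text{on }U',
\]
with constants $|a_i|\asymp1$. Each term is bounded below, so there are boundedly many.

For a homogeneous polynomial $Q$ of degree $k+1$, define the bounded vector field
\[
Z[Q]=\sum_ia_i\operatorname{adj}(\nabla Y_i)\,Q(\partial)Y_i.
\]
By Jacobi's formula, for a unit vector $\xi$, the function $\partial_\xi^kp-\sum_lZ[y_l(\xi\cdot y)^k]_l$ has bounded Lipschitz norm.

\emph{Step 2: oscillating averages.}
Fix a smooth periodic function $\zeta\ge0$ of mean one that vanishes on an interval, and a periodic primitive $\Xi$ of $\zeta-1$. For $\varphi\in C_c^\infty(U')$, put $\varphi'=\varphi\,\zeta(\lambda\xi\cdot z)$. If $\eta\perp\xi$ and $h,w$ are Lipschitz, two integrations by parts give
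\[
\int(\varphi'-\varphi)\,h\,\partial_\eta w=\frac1\lambda\int\Xi(\lambda\xi\cdot z)\big[\partial_\eta(\varphi h)\,\partial_\xi w-\partial_\xi(\varphi h)\,\partial_\eta w\big]=O(1/\lambda).
\]
The polynomial $Q(y)-Q(\xi)(\xi\cdot y)^{k+1}$ is a sum of multiples of forms $\eta\cdot y$ with $\eta\perp\xi$. So the vector $v=\int(\varphi'-\varphi)Z[(\xi\cdot y)^{k+1}]$ satisfies
\begin{equation}\label{jump}
\int(\varphi'-\varphi)Z[Q]=Q(\xi)\,v+O(1/\lambda),\qquad\int(\varphi'-\varphi)\,\partial_\xi^kp=\xi\cdot v+O(1/\lambda).
\end{equation}
The error constants depend on $\varphi$ and $Q$, but not on $p$.

\emph{Step 3: choice of $p$.}
Take pairwise independent unit vectors $\xi_0,\dots,\xi_{k+1}$ in a plane. Any $k+1$ of the tensors $\xi_i^{\otimes k}$ form a basis of the symmetric $k$-tensors on that plane. Hence $\sum_ic_i\xi_i^{\otimes k}=0$ for some coefficients with $c_0=1$. Let $Q$ be a product of $k+1$ linear forms with $Q(\xi_0)=1$ and $Q(\xi_i)=0$ for $i\ge1$. Fix a small $c'>0$ and a smooth periodic function $s$ with $s^{(k)}=1$ near $\operatorname{supp}\zeta$.

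Start from $p_0=u_0$ and a smooth probability density $\varphi_0$ supported in a small disc. For $j=1,\dots,N(k+2)$, with $i\equiv j\pmod{k+2}$, set
\[
p_j=p_{j-1}+c'c_i\lambda_j^{-k}\chi_j\,s(\lambda_j\xi_i\cdot z),\qquad\varphi_j=\varphi_{j-1}\,\zeta(\lambda_j\xi_i\cdot z).
\]
Inductively, $\nabla^kp_{j-1}$ equals a constant tensor $A_{j-1}$ on a neighbourhood of $\operatorname{supp}\varphi_{j-1}$ in the disc. The cutoff $0\le\chi_j\le1$ is supported in that neighbourhood and equals $1$ near $\operatorname{supp}\varphi_{j-1}$. Then $A_j=A_{j-1}+c'c_i\xi_i^{\otimes k}$, which is periodic in $j$.

Let $p$ be the last $p_j$, and take each $\lambda_j$ large given the earlier choices. At any point, consider the last cutoff whose support contains that point. This shows $\|p-u_0\|_{C^k}\lesssim c'$, uniformly in $N$. Integration by parts gives, up to arbitrarily small errors,
\[
\int\varphi_j=1,\qquad\int(\varphi_j-\varphi_{j-1})\,\partial_{\xi_i}^kp=c'c_i.
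\]

Carry out this construction in finitely many disjoint small discs, placed so that every possible $U'$ contains one. In that disc, \eqref{jump} shows that $\int\varphi_j\,\xi_0\cdot Z[Q]$ increases by $c'$ when $i=0$ and is unchanged otherwise, again up to arbitrarily small errors. After $N$ cycles it has increased by at least $c'N-1$. For large $N$ this contradicts the boundedness of $Z[Q]$.\qed

\end{document}
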